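\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}^{d,\alpha}}
\newcommand{\tO}{\tilde{\mathcal{O}}^{d,\alpha}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\inLL}{\stackrel{L^2}{\longrightarrow}}

\title{An explicit martingale for the\\ random on-line nearest-neighbour graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Uniform random points arrive one at a time in $(0,1)^d$, and each is linked to
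the closest earlier point. For the sum of the $\alpha$th powers of the edge
lengths, Wade proved variance upper bounds when $\alpha \leq d/2$ and
$L^2$ convergence after centring when $\alpha > d/2$, for both binomial and
Poisson samples. We give a short, self-contained proof of these results. The
martingale differences are computed exactly from the times at which balls are
first hit, and the only geometry needed is that a ball of radius $r$ has volume
of order $r^d$. As a by-product, the limit is an explicit series, and it is
non-Gaussian for every $\alpha > d/2$.
\end{abstract}

\noindent
{\em Key words and phrases:} On-line nearest-neighbour graph; variance bounds;
martingales; hitting times; non-Gaussian limit.

\vskip 2mm

\noindent
{\em AMS 2020 Mathematics Subject Classification:} 60D05 (Primary) 60F25,
60G42, 05C80 (Secondary)

\section{Introduction}
\label{int}

The on-line nearest-neighbour graph (ONG) is a growing spatial tree in which
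every new vertex attaches to the closest vertex already present. Its length
was considered by Steele \cite{steele}, and it was studied as a model of
network growth in \cite{bbcr}. Early edges tend to be long and late edges
short. If each edge is weighted by the $\alpha$th power of its length, the two
kinds compete, and on random points in $(0,1)^d$ the fluctuations of the total
weight change character at $\alpha = d/2$.

Penrose \cite{mdp} obtained a central limit theorem for $\alpha < d/4$.
Penrose and Wade \cite{ong} found non-Gaussian limits for $\alpha > d$, and for
$\alpha > 1/2$ when $d=1$. Wade \cite{wade} then treated all $d$ and $\alpha$,
bounding the variance for $\alpha \leq d/2$ and proving $L^2$ convergence for
$\alpha > d/2$. More recently, for Poisson input and $\alpha \leq d/2$,
Trauthwein \cite{trau} proved quantitative central limit theorems with matching
upper and lower variance bounds, using Malliavin calculus and moment estimates
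for add-one costs.

The purpose of this paper is to give a simpler proof of the two main theorems
of \cite{wade}. The original argument re-samples a vertex, separates the
resulting change into six terms, and controls these through the diameters of
Voronoi cells, which are estimated with a system of cones. A second version of
the argument gives the Cauchy property in $L^2$. The Poisson case rests on an
asymptotic expansion of the mean weight of an edge.

We keep two ideas from \cite{wade}: revealing the points in order of arrival to
obtain a martingale, and writing the weight of an edge as an integral over
empty balls, which is done there to compute means. Our observation is that,
used together, they give the martingale differences \emph{in closed form}.
An empty ball of volume $p$ stays empty for a mean time $1/p$. So the expected
saving that a new point brings to all later edges is the integral of $1/p$ over
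the balls that it is the first to hit. At radius $r$, the centres of those balls
fill a volume $O(r^d)$, while $1/p = O(r^{-d})$. Thus each radius contributes a
bounded amount, and one application of Minkowski's inequality gives the
estimate needed for all three regimes of $\alpha$. Re-sampling, Voronoi cells,
cones and asymptotics of the mean are not required.

\section{Definitions and results}
\label{res}

Fix $d \in \N := \{1,2,\ldots\}$ and $\alpha > 0$. Let $\bU_1, \bU_2, \ldots$ be
independent and uniform on $K := (0,1)^d$, and put
$\U_n := (\bU_1,\ldots,\bU_n)$. The total power-weighted length of the ONG on
$\U_n$ is
\[ \cO(\U_n) := \sum_{i=2}^n \min_{1 \leq j < i} \| \bU_i - \bU_j \|^\alpha , \]
where $\|\cdot\|$ is the Euclidean norm and the sum is $0$ for $n \in \{0,1\}$.
The Poisson sample is $\Po_\lambda := \U_{N(\lambda)}$, where
$(N(\lambda); \lambda \geq 0)$ is a unit-rate Poisson counting process
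independent of the $\bU_i$. For either sample, $\tO := \cO - \Exp[\cO]$ denotes
the centred total. The letter $C$ stands for a finite positive constant,
depending only on $d$ and $\alpha$, whose value may change between occurrences.

The following are Theorems 2.1 and 2.2 of \cite{wade}.

\begin{theorem}
\label{thmvar}
The following bounds hold for all $n \in \N$ and $\lambda \geq 1$.
\begin{itemize}
\item[(i)] If $0 < \alpha < d/2$, then
\[ \Var[\tO(\U_n)] \leq C n^{1-(2\alpha/d)}, \qquad
   \Var[\tO(\Po_\lambda)] \leq C \lambda^{1-(2\alpha/d)} . \]
\item[(ii)] If $\alpha = d/2$, then
\[ \Var[\tO(\U_n)] \leq C \log(1+n), \qquad
   \Var[\tO(\Po_\lambda)] \leq C \log(1+\lambda) . \]
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thmconv}
If $\alpha > d/2$, there is a random variable $Q(d,\alpha)$ of mean zero for
which
\begin{itemize}
\item[(i)] $\tO(\U_n) \inLL Q(d,\alpha)$ as $n \to \infty$;
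\item[(ii)] $\tO(\Po_\lambda) \inLL Q(d,\alpha)$ as $\lambda \to \infty$.
\end{itemize}
If $\alpha > d$, then $Q(d,\alpha)$ is not Gaussian.
\end{theorem}

Here constants count as Gaussian. The restriction $\alpha > d$ in the last
assertion can be removed, as was suspected in \cite{wade} (Remark (a) after
Theorem 2.2).

\begin{theorem}
\label{thmng}
For all $d \in \N$ and $\alpha > d/2$, $Q(d,\alpha)$ is not Gaussian.
\end{theorem}

\noindent
\textbf{Remarks.} (a) The proof exhibits $Q(d,\alpha)$ as a series of explicit
martingale differences: see (\ref{series}).\\
(b) The case $d=1$ of Theorem \ref{thmng} is in \cite{ong}. We have not found
the case $d \geq 2$, $d/2 < \alpha \leq d$ in the literature.

\vskip 2mm

Section \ref{prel} contains the basic estimate. Theorems \ref{thmvar} and
\ref{thmconv} are proved in Sections \ref{vars} and \ref{conv}. Section
\ref{nong} proves Theorem \ref{thmng}, and is not needed for the other two
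theorems.

\section{Preliminaries}
\label{prel}

Write $a := \alpha/d$ and $\|X\|_2 := (\Exp[X^2])^{1/2}$. Let $\F_i$ be the
$\sigma$-field generated by $\U_i$, with $\F_0$ trivial. For $\bx \in K$ and
$0 < r < \sqrt{d}$, let $B(\bx;r) := \{ \by \in K : \|\by - \bx\| \leq r \}$.
Denote the volume and the first hitting time of this set by
\[ p = p(\bx,r) := |B(\bx;r)|, \qquad
   T = T(\bx,r) := \inf \{ i \geq 1 : \bU_i \in B(\bx;r) \} . \]
The set $B(\bx;r)$ contains the copy $\bx + (r/\sqrt{d})(K-\bx)$ of $K$, and lies
in a cube of side $2r$. Hence, with $c := d^{-d/2}$,
\begin{equation}
\label{vol}
 c r^d \leq p(\bx,r) \leq 2^d r^d .
\end{equation}

For $i \in \N$, define the $\F_i$-measurable random variables
\[ z_i(r) := \ind{\bU_1,\ldots,\bU_{i-1} \notin B(\bU_i;r)}, \qquad
   h_i(r) := \int_K \frac{\ind{T=i}}{p} \ud \bx . \]
If $T(\bx,r)=i$, then $\bx \in B(\bU_i;r)$. So (\ref{vol}) gives
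\begin{equation}
\label{bdd}
 0 \leq z_i(r), \, h_i(r) \leq \kappa := 2^d/c .
\end{equation}
The event $\{T \geq i\}$ is in $\F_{i-1}$, and on it $T=i$ has conditional
probability $p$. Since $\bU_i$ is uniform and independent of $\F_{i-1}$,
\begin{equation}
\label{same}
 \Exp[ z_i(r) \mid \F_{i-1} ] = \int_K \ind{T \geq i} \ud \bx
 = \Exp[ h_i(r) \mid \F_{i-1} ] .
\end{equation}

Let $\nu$ be the finite measure $\alpha r^{\alpha-1} \ud \bx \ud r$ on
$K \times (0,\sqrt{d})$. For $1 \leq i \leq n$, and with $0^0 := 1$, set
\[ Z_i := \int_0^{\sqrt{d}} z_i(r) \, \alpha r^{\alpha-1} \ud r, \qquad
   H_{i,n} := \int \frac{\ind{T=i}}{p} \, (1-p)^{n-i} \ud \nu . \]
These are bounded and $\F_i$-measurable. For $i \geq 2$ we have
$Z_i = \min_{j<i} \|\bU_i - \bU_j\|^\alpha$, while $Z_1$ is constant. Therefore
\[ Y_n := \tO(\U_n) = \sum_{i=1}^n ( Z_i - \Exp[Z_i] ) . \]

\begin{lemma}
\label{lemest}
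For $1 \leq i \leq n$, we have $\|Z_i\|_2 \leq C i^{-a}$ and
$\|H_{i,n}\|_2 \leq C n^{-a}$.
\end{lemma}

\begin{proof}
By (\ref{same}) and (\ref{vol}), both $z_i(r)$ and $h_i(r)$ have mean
$\int_K (1-p)^{i-1} \ud \bx \leq \e^{-c(i-1)r^d}$. By (\ref{bdd}), both then have
$L^2$ norm at most $\kappa^{1/2} \e^{-c(i-1)r^d/2}$. Also
$(1-p)^{n-i} \leq \e^{-c(n-i)r^d/2}$, so Minkowski's integral inequality yields
\begin{align*}
 \|H_{i,n}\|_2
 & \leq \int_0^{\sqrt{d}} \|h_i(r)\|_2 \, \e^{-c(n-i)r^d/2} \,
   \alpha r^{\alpha-1} \ud r \\
 & \leq \kappa^{1/2} \int_0^{\sqrt{d}} \e^{-c(n-1)r^d/2} \,
   \alpha r^{\alpha-1} \ud r \leq C n^{-a} .
\end{align*}
For the last step, use $cr^d \leq 1$ to replace $n-1$ by $n$, and substitute
$s = n^{1/d} r$. The same computation with $z_i$ in place of $h_i$, and $n=i$,
bounds $\|Z_i\|_2$.
\end{proof}

\section{Proof of Theorem \ref{thmvar}}
\label{vars}

All of our results come from approximating $Y_n$ by a single martingale, whose
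increments do not depend on $n$. The $i$th increment is the cost of the $i$th
edge less the saving described in Section \ref{int}:
\begin{equation}
\label{defD}
 D_i := Z_i - H_{i,i}
 = \int_0^{\sqrt{d}} ( z_i(r) - h_i(r) ) \, \alpha r^{\alpha-1} \ud r .
\end{equation}

\begin{lemma}
\label{lemmart}
For any $\alpha > 0$ and all $i, n \in \N$,
\begin{itemize}
\item[(i)] $\Exp[D_i \mid \F_{i-1}] = 0$ and $\Exp[D_i^2] \leq C i^{-2a}$;
\item[(ii)] $R_n := Y_n - \sum_{i=1}^n D_i$ satisfies
$\Exp[R_n^2] \leq C n^{1-2a}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{same}) and Lemma \ref{lemest}. For (ii), let
$1 \leq i \leq n$. If $j > i$, then integrating over the position $\bx$ of
$\bU_j$ gives
\[ \Exp[Z_j \mid \F_i] = \int \ind{T>i} \, (1-p)^{j-i-1} \ud \nu . \]
Summing this geometric progression over $i < j \leq n$, we obtain
\[ \Exp[Y_n \mid \F_i] = \sum_{j=1}^i Z_j
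   + \int \ind{T>i} \, \frac{1-(1-p)^{n-i}}{p} \ud \nu
   - \sum_{j=1}^n \Exp[Z_j] . \]
Now write $\ind{T>i} = \ind{T \geq i} - \ind{T=i}$. As $\{T \geq i\} \in \F_{i-1}$,
the right-hand side equals $Z_i - H_{i,i} + H_{i,n} = D_i + H_{i,n}$ plus an
$\F_{i-1}$-measurable term. Subtracting the conditional expectation given
$\F_{i-1}$ removes that term, and by (i) leaves
\[ \Exp[Y_n \mid \F_i] - \Exp[Y_n \mid \F_{i-1}]
   = D_i + H_{i,n} - \Exp[H_{i,n} \mid \F_{i-1}] . \]
Hence $R_n = \sum_{i=1}^n ( H_{i,n} - \Exp[H_{i,n} \mid \F_{i-1}] )$. These $n$
summands are martingale differences, so they are orthogonal. Each has second
moment at most $\Exp[H_{i,n}^2] \leq C n^{-2a}$, by Lemma \ref{lemest}.
\end{proof}

To pass to Poisson samples, write $\mu_n := \Exp[\cO(\U_n)]$ and
$N := N(\lambda)$. Then
\begin{equation}
\label{split}
 \tO(\Po_\lambda) = Y_N + ( \mu_N - \Exp[\mu_N] ) ,
\end{equation}
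and the two terms are orthogonal because $\Exp[Y_N \mid N] = 0$.

\begin{lemma}
\label{lempo}
Let $b := \min\{a,3/4\}$. Then $\Var[\mu_N] \leq C \lambda^{1-2b}$ for all
$\lambda \geq 1$.
\end{lemma}

\begin{proof}
Lemma \ref{lemest} gives
$0 \leq \mu_i - \mu_{i-1} \leq C i^{-b} \leq C ( i^{1-b} - (i-1)^{1-b} )$ for
$i \in \N$. Since $|t^{1-b}-1| \leq |t-1|$ for $t \geq 0$, it follows that for
integers $n \geq 0$ and $m \geq 1$,
\[ |\mu_n - \mu_m| \leq C | n^{1-b} - m^{1-b} | \leq C m^{-b} |n-m| . \]
With $m = \lceil \lambda \rceil$, we get
$\Var[\mu_N] \leq \Exp[(\mu_N - \mu_m)^2] \leq C \lambda^{-2b} (\lambda+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvar}]
Here $a \leq 1/2$. Put $s_n := \sum_{i=1}^n i^{-2a}$. For $n \in \N$, this is at
most $C n^{1-2a}$ if $a < 1/2$, and at most $C \log(1+n)$ if $a = 1/2$. Since
$n^{1-2a} \leq s_n$, Lemma \ref{lemmart} and the orthogonality of the $D_i$ give
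\[ \Exp[Y_n^2] \leq 2 \sum_{i=1}^n \Exp[D_i^2] + 2 \Exp[R_n^2] \leq C s_n , \]
which proves the binomial bounds.

Let $m := \lceil \lambda \rceil \leq 2\lambda$. As $s_n$ increases and $s_n/n$
decreases, $s_n \leq (1 + n/m) s_m$ for every $n \geq 0$, so that
$\Exp[s_N] \leq 2 s_m$. By (\ref{split}) and Lemma \ref{lempo}, in which now
$b=a$,
\[ \Var[\tO(\Po_\lambda)] = \Exp[Y_N^2] + \Var[\mu_N]
   \leq C \Exp[s_N] + C \lambda^{1-2a} \leq C s_m . \]
This proves the Poisson bounds.
\end{proof}

\section{Proof of Theorem \ref{thmconv}}
\label{conv}

Now $a > 1/2$. By Lemma \ref{lemmart}(i), the orthogonal series
\begin{equation}
\label{series}
 Q = Q(d,\alpha) := \sum_{i=1}^\infty D_i
\end{equation}
converges in $L^2$, and $\Exp[Q]=0$. Using Lemma \ref{lemmart}(ii) as well, for
$n \in \N$,
\[ \delta_n := \Exp[(Y_n - Q)^2]
   \leq 2 \Exp[R_n^2] + 2 \sum_{i>n} \Exp[D_i^2] \leq C n^{1-2a} \to 0 . \]
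This is part (i). The sequence $(\delta_n)_{n \geq 0}$ is bounded, and $N$ is
independent of the $\bU_i$ and tends to infinity with $\lambda$. So
$\Exp[(Y_N - Q)^2] = \Exp[\delta_N] \to 0$. Moreover $\Var[\mu_N] \to 0$ by Lemma
\ref{lempo}, as $b > 1/2$. Part (ii) follows from (\ref{split}).

Next we check that $Q$ is not constant. For $n \geq 3$, let $Y_n'$ be the value
of $Y_n$ after $\bU_2$ and $\bU_3$ are interchanged; it has the same law as
$Y_n$. Later points keep the same sets of predecessors, so
$Y_n - Y_n' = Y_3 - Y_3'$. With probability $1/3$, the closest pair among the
first three points is $\{\bU_2,\bU_3\}$, and then
$Y_3 - Y_3' = \|\bU_2 - \bU_1\|^\alpha - \|\bU_3 - \bU_1\|^\alpha$, which is
almost surely non-zero. Consequently
\begin{equation}
\label{nondeg}
 2 \|Q\|_2 = \lim_{n \to \infty} 2 \|Y_n\|_2 \geq \|Y_3 - Y_3'\|_2 > 0 .
\end{equation}
Finally, if $\alpha > d$, then $Y_n \geq - \sum_{i=1}^\infty \Exp[Z_i] > -\infty$
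by Lemma \ref{lemest}. Thus $Q$ is non-constant and bounded below, and so is not
Gaussian. \qed

\section{Proof of Theorem \ref{thmng}}
\label{nong}

Fix $\gamma$ with $\max\{1,d/\alpha\} < \gamma < 2$, and let $C$ depend also on
$\gamma$. In view of (\ref{nondeg}), it is enough to show that
\begin{equation}
\label{mgf}
 \log \Exp[ \e^{tQ} ] \leq C t^\gamma \qquad (t \geq 1) .
\end{equation}

By (\ref{vol}), $\sum_i h_i(r) \leq \int_K p^{-1} \ud \bx \leq C r^{-d}$. The usual
packing argument gives $\sum_i z_i(r) \leq C r^{-d}$ too: the sets $B(\bU_i;r/2)$
for which $z_i(r)=1$ are disjoint, and each has volume at least $c(r/2)^d$. So,
by (\ref{bdd}), the differences $y_i(r) := z_i(r) - h_i(r)$ obey the
deterministic bounds
\[ |y_i(r)| \leq \kappa, \qquad \sum_i |y_i(r)| \leq C r^{-d}, \qquad
   \sum_i y_i(r)^2 \leq C r^{-d} . \]

Given $t \geq 1$, put $\rho := (2 \kappa t)^{-1/\alpha} < 1$. Write
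$D_i = D_i' + D_i''$, where the two terms are the parts of the integral
(\ref{defD}) over $r \leq \rho$ and over $r > \rho$ respectively. Then
$|t D_i'| \leq 1/2$, and $\Exp[D_i' \mid \F_{i-1}] = 0$ by (\ref{same}).
Minkowski's inequality in $\ell^2$ gives
\[ t^2 \sum_i (D_i')^2
   \leq C t^2 \left( \int_0^\rho r^{\alpha-1-(d/2)} \ud r \right)^2
   \leq C t^{d/\alpha} \leq C t^\gamma , \]
while
\[ t \sum_i |D_i''| \leq C t \int_\rho^{\sqrt{d}} r^{\alpha-d-1} \ud r
   \leq C t \rho^{\alpha(1-\gamma)} \int_0^{\sqrt{d}} r^{\gamma\alpha-d-1} \ud r
   \leq C t^\gamma . \]
Since $\e^u \leq (1+u) \e^{u^2}$ for $|u| \leq 1/2$, we deduce that
\[ \exp \left( t \sum_{i=1}^n D_i \right)
   \leq \e^{C t^\gamma} \prod_{i=1}^n ( 1 + t D_i' ) . \]
The product is a martingale of mean $1$. Take expectations, and apply Fatou's
lemma along a subsequence on which the partial sums of (\ref{series}) converge
almost surely. This yields (\ref{mgf}). \qed

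\end{document}
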